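\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\Hp}{\mathcal{H}_{\mathrm{phys}}}

\title{\textsf{\textbf{Exact Geometrical Quantum Time in the $U(1)^3$ Model and in $SU(2)$ Loop Quantum Gravity}}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Unitary evolution in loop quantum gravity is usually obtained with a matter clock. For the $U(1)^3$ model, Bakhoda and Ma used a flux as the clock instead, found an approximate Schr\"odinger-like equation on a spectral subspace, and left the non-Abelian case open. We regroup the loops in the Hamiltonian constraint by means of the Gauss law, which preserves its classical limit, and solve the resulting quantum constraint exactly. In the $U(1)^3$ model all solutions evolve unitarily in an integer flux time, with an explicit time-independent Hamiltonian and a continuum limit with a uniform error bound. For $SU(2)$, in either signature, we construct a gauge-invariant flux clock. For all but countably many values of the cosmological constant, group averaging converges on the spin networks of non-zero volume. The resulting physical Hilbert space splits at each vertex into two sectors, each obeying an exact Schr\"odinger equation.
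\end{abstract}

\section{\textsf{Introduction}}

In canonical loop quantum gravity (LQG) the dynamics is contained in the Hamiltonian constraint, for which well-defined operators have been available since Thiemann's work \cite{QSD}. To read this constraint as an evolution equation one needs a clock. The established constructions add dust or a scalar field for this purpose \cite{BK,DGKL,HP}. A clock made of geometry is harder to use. Its rate depends on the other variables and may vanish, so there is no evident reason for the evolution to be unitary.

Smolin's $U(1)^3$ model \cite{Smolin} is a natural place to study the question. Its constraint algebra was quantized in \cite{TV}, and solutions of those constraints were found in \cite{LL}. Geometrical clocks were used for its classical reduction in \cite{BT}. Thiemann quantized the model exactly \cite{Exact}, in a representation based on non-degenerate electric fields rather than charge networks. Physical states of a graph-preserving version have recently been explored numerically \cite{SS}.

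The work closest to ours is that of Bakhoda and Ma \cite{BM}. They proposed to isolate one holonomy in the quantum constraint and to take a conjugate flux, measured on the loop that the constraint attaches, as time. This gave them a difference equation, which they approximated by a Schr\"odinger-like equation on a spectral subspace. They asked whether the analysis can be carried over to $SU(2)$. At a general level, Lin \cite{Lin} has expressed relational propagators through the matrix elements of a rigging map, provided that the chosen reference frame satisfies certain isomorphism and stability conditions.

In this paper we make the proposal of \cite{BM} exact and extend it to $SU(2)$. For the $U(1)^3$ model we need neither a continuum approximation nor a spectral restriction, and the inner product is derived by group averaging (Theorem~\ref{thm1}). For $SU(2)$ and a generic cosmological constant we prove that group averaging converges, that the clock stands still on no physical state of non-zero volume, and that the evolution is unitary (Theorem~\ref{thm2}). There is no matter, no symmetry reduction, and no cutoff on spins or valence. To our knowledge such a result has not been obtained before. It concerns a regularization of the constraint that agrees with the one in \cite{BM} at leading order in the regulator but is a different operator.

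The paper is arranged as follows. Section 2 fixes the kinematics and recalls the earlier result. Section 3 constructs the constraint operator. Section 4 solves it in the $U(1)^3$ model, and Section 5 does so for $SU(2)$. The last section discusses the results and their limits.

\section{\textsf{Preliminaries}}

Let $G$ be $U(1)^3$ or $SU(2)$. The canonical variables are a $G$-connection with curvature $F^i_{ab}$ and a densitized triad $E^a_i$ on a 3-manifold $\Sigma$. The Euclidean Hamiltonian constraint is
\begin{equation}\label{classical}
H[N]=\int_\Sigma \dd^3x\,N\,\frac{\epsilon_{ijk}F^i_{ab}E^a_jE^b_k}{\sqrt{|\det E|}} .
\end{equation}
We measure fluxes in Planck units and absorb overall constants into the lapse $N$.

Let $\gamma$ be a finite graph and $v$ a vertex with outgoing edges $e_1,\dots,e_n$. Mark a point $v_I$ on $e_I$ at a small coordinate distance $\ell$ from $v$. Join each pair $v_I,v_J$ by an arc of length $O(\ell)$ lying within $O(\ell^2)$ of the chord. The arcs meet $\gamma$ and each other only at their ends. There they are tangent to $\gamma$, so the new vertices carry no volume. Doing this at every vertex gives the completed graph $\gamma'$. As in \cite[Sec.~4.1]{BM}, and earlier in \cite{QSD2}, we keep the arcs fixed and allow trivial labels on them. The kinematical space $\mathcal H_{\gamma'}$ consists of the gauge-invariant square-integrable functions of the holonomies of $\gamma'$.

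Write $g_I$ for the holonomy from $v$ to $v_I$, and $a_{IJ}=a_{JI}^{-1}$ for that of the arc from $v_I$ to $v_J$. The usual triangular loops have holonomies $h_{IJ}=g_Ia_{IJ}g_J^{-1}$. Curvature is extracted from a holonomy by
\begin{equation}
\bF^i(h)=\operatorname{Im}h^i\quad\text{for }U(1)^3,\qquad
\bF^i(h)=\frac1{2i}\operatorname{tr}(\sigma^ih)\quad\text{for }SU(2).
\end{equation}
The flux $J_I$ at $v$ generates left translations of $g_I$, and the Gauss law is $\sum_IJ_I=0$. For $U(1)^3$ the eigenvalues of $J_I$ are the charges $q_I\in\mathbb Z^3$.

The volume operator $V$ at $v$ is given by \cite{AL}
\begin{equation}
V^2=\text{const}\cdot\Big|\sum_{I<J<K}\epsilon(e_I,e_J,e_K)\,J_I\cdot(J_J\times J_K)\Big| ,
\end{equation}
where $\epsilon(e_I,e_J,e_K)\in\{0,\pm1\}$ is the orientation of the tangents. On gauge-invariant states it vanishes if $n\le3$. If $n=4$, then $V^2=\kappa_v|\mathcal Q|$ with $\mathcal Q=J_1\cdot(J_2\times J_3)$ and a constant $\kappa_v\ge0$. Negative powers of $V$ are defined to be zero on $\ker V$.

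For a self-adjoint constraint $C$ we define the physical inner product by group averaging \cite{Marolf},
\begin{equation}\label{GA}
\ip{\eta f}{\eta g}=\lim_{\varepsilon\downarrow0}\int_{\mathbb R}\dd s\,e^{-\varepsilon|s|}\ip{f}{e^{isC}g}
=\lim_{\varepsilon\downarrow0}\Big\langle f,\frac{2\varepsilon}{\varepsilon^2+C^2}\,g\Big\rangle .
\end{equation}
Here $f$ and $g$ are finite linear combinations of network states. When the limit exists, $\Hp$ is the completion of their span modulo null vectors.

We now recall the result to be improved. For a loop of charge $Q$, the difference equation of \cite{BM} is
\begin{equation}\label{BMeq}
\tfrac12\big[\psi(t+Q)-2\psi(t)+\psi(t-Q)\big]=\hat M\psi(t).
\end{equation}
On the negative spectral subspace of $\hat M$ it is replaced there by $-i\partial_t\psi\approx|t|^{-1}(-2\hat M)^{1/2}\psi$. Three points need attention in an exact treatment.
\begin{itemize}
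\item The combination $h+h^\dagger-2$ behind (\ref{BMeq}) is of second order in the curvature, whereas (\ref{classical}) is of first order. We use $\bF(h)$.
\item The coefficients in $\hat M$ depend on the charges at $v$, which the loops change. The symmetry and time independence of $\hat M$ are therefore not automatic.
\item Even granting these properties, the solutions $\psi(t)=\exp[i\ln t\,(-2\hat M)^{1/2}]\psi_0$ do not satisfy (\ref{BMeq}) asymptotically, unless $\hat M\psi_0=0$. For $\psi_0$ in the domain of $\hat M$ the left side is $O(t^{-2})$, while the right side has constant norm.
\end{itemize}

\section{\textsf{Hamiltonian constraint}}

In the regularization of \cite{BM}, the triad at $v$ is proportional to $\ell^{-2}\sum_I\hat e^a_IJ_I$, where $\hat e_I$ is the unit tangent of $e_I$. Moreover $\bF(h_{IJ})$ is proportional to $\ell^2\hat e_I^a\hat e_J^bF_{ab}+O(\ell^3)$, and $|\det E|^{-1/2}$ to $\ell^3V^{-1}$. The powers of $\ell$ cancel against the coordinate volume of the cell. The contribution of $v$ to (\ref{classical}) thus becomes $N(v)V^{-1}K^{\rm sum}$, with
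\begin{equation}\label{sum}
K^{\rm sum}=\sum_{I<J\le n}\bF(h_{IJ})\cdot(J_I\times J_J).
\end{equation}
Expressions of this form are also used for $SU(2)$ \cite{YM,AALM}.

Before quantizing we substitute $J_n=-\sum_{J<n}J_J$. For any vectors $f_{IJ}=-f_{JI}$,
\[
\sum_{I<n}f_{In}\cdot(J_I\times J_n)=-\sum_{I,J<n}f_{In}\cdot(J_I\times J_J)
=\sum_{I<J<n}(f_{nI}+f_{Jn})\cdot(J_I\times J_J).
\]
On the Gauss constraint surface we therefore have
\begin{equation}
K^{\rm sum}=\sum_{I<J<n}\big[\bF(h_{nI})+\bF(h_{IJ})+\bF(h_{Jn})\big]\cdot(J_I\times J_J).
\end{equation}
Since $h_{IJ}=1+O(\ell^2)$, the bracket equals $\bF(h_{nI}h_{IJ}h_{Jn})+O(\ell^4)$. This error is smaller than the $O(\ell^3)$ error already made in (\ref{sum}). Trading a sum of small holonomy terms for a product is a device familiar from \cite{LV,TV}. Here it produces a cancellation, which is the lattice Bianchi identity:
\begin{equation}
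h_{nI}h_{IJ}h_{Jn}=g_nb_{IJ}g_n^{-1},\qquad b_{IJ}:=a_{nI}a_{IJ}a_{Jn}.
\end{equation}
We accordingly define the constraint at $v$ by
\begin{equation}\label{C}
C=V^{-1/2}KV^{-1/2},\qquad K=\sum_{I<J<n}\bF(g_nb_{IJ}g_n^{-1})\cdot(J_I\times J_J).
\end{equation}
The numbering of the edges is part of the regulator. The holonomies in $K$ do not involve $g_1,\dots,g_{n-1}$, so they commute with the fluxes in $K$. Hence $K$ is symmetric and conserves the representation labels of these $n-1$ segments. Classically $K-K^{\rm sum}$ vanishes to second order at flat holonomies on the Gauss surface, so the two generate the same flow there.

We next put $C$ in a convenient form. Call the arcs $a_{nI}$ \emph{spokes}, and the arcs $a_{IJ}$ with $I<J<n$ \emph{clock arcs}. Gauge transformations at $v,v_1,\dots,v_{n-1}$ set $g_n$ and the spokes equal to $1$, after which $b_{IJ}=a_{IJ}$. This gives
\begin{equation}\label{factor}
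\mathcal H_{\gamma'}\cong\Big[L^2(G^{E(\gamma)})\otimes\bigotimes_vL^2\big(X_v;L^2(G^{n_v-1})\big)\Big]^{\rm inv},
\qquad X_v=G^{(n_v-1)(n_v-2)/2}.
\end{equation}
The first factor describes the middle segments of the edges of $\gamma$. A point $b\in X_v$ is the collection of the $b_{IJ}$, and $L^2(G^{n_v-1})$ carries $g_1,\dots,g_{n-1}$. Invariance refers to one remaining copy of $G$ per vertex, which conjugates the $b_{IJ}$ and the $g_I$.

Fixing the labels of $g_1,\dots,g_{n-1}$ selects a finite-dimensional subspace of $L^2(G^{n-1})$ that is preserved by $K$ and $V$. Let $W$ be the orthogonal complement of $\ker V$ in it. We call $L^2(X_v;W)$ a \emph{block}. On a block, $C$ is multiplication by a Hermitian matrix $C(b)$ of degree one in the entries of $b$. Thus $C$ is a direct sum of bounded self-adjoint operators, and it is essentially self-adjoint on the span of the network states. Constraints at different vertices commute strongly.

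On $\ker V$ the constraint vanishes identically and generates no evolution, so we set these states aside. We now work in one block at one vertex and write $X=X_v$. The vertices are reassembled in Section~\ref{sec:assemble}.

\section{\textsf{Exact Schr\"odinger equation for the $U(1)^3$ model}}

\subsection{\textsf{Flux time and discrete evolution}}

For $U(1)^3$ the space $W$ is one-dimensional. Put $\mu=(I,J,i)$ and $b^i_{IJ}=e^{i\Phi_\mu}$. The operator $p_\mu=-i\partial/\partial\Phi_\mu$ is the $i$th flux through a surface cutting the clock arc $a_{IJ}$. The constraint is
\begin{equation}
C=\sum_\mu c_\mu\sin\Phi_\mu,\qquad c_\mu=V^{-1}(q_I\times q_J)_i .
\end{equation}
Another non-zero real eigenvalue for the inverse volume would only rescale all the $c_\mu$.

Since $V\ne0$, three of $q_1,\dots,q_{n-1}$ are linearly independent, so at least three $c_\mu$ are non-zero. The variables with $c_\mu=0$ are spectators and will be suppressed. Where $c_\mu<0$ we reverse the signs of $c_\mu$, $\Phi_\mu$ and $p_\mu$. We are left with $c_1,\dots,c_m>0$ and $m\ge3$.

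We choose the total oriented flux as the clock,
\begin{equation}\label{clockU}
\hat t=p_1+\dots+p_m .
\end{equation}
With this choice \emph{every} term of $C$ changes the time by one unit. In the coordinates $\phi=\Phi_1$ and $y_\mu=\Phi_\mu-\Phi_1$ we have $\hat t=-i\partial_\phi$, and $p_\mu=-i\partial/\partial y_\mu$ for $\mu\ge2$. The states at a fixed time form the space $\mathcal K=L^2(\mathbb T^{m-1},\dd y)\cong\ell^2(\mathbb Z^{m-1})$, with $\dd y$ the normalized Haar measure. Define
\begin{equation}\label{Hdef}
z(y)=c_1+\sum_{\mu\ge2}c_\mu e^{iy_\mu}=:r(y)\,e^{-i\bH(y)},\qquad -\pi<\bH\le\pi .
\end{equation}
The modulus $r$ is positive almost everywhere, so $\bH$ is a bounded self-adjoint operator on $\mathcal K$. The constraint takes the form
\begin{equation}\label{sine}
C=\operatorname{Im}(e^{i\phi}z)=r\sin(\phi-\bH).
\end{equation}

For $\Psi=\sum_{t\in\mathbb Z}e^{it\phi}\psi_t(y)$, the equation $C\Psi=0$ reads $z\psi_{t-1}=\bar z\psi_{t+1}$, that is,
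\begin{equation}\label{step}
\psi_{t+1}=e^{-2i\bH}\psi_{t-1}.
\end{equation}
This step is unitary on all of $\mathcal K$. Its general solution is
\begin{equation}\label{gensol}
\psi_t=e^{-it\bH}\psi^++e^{-it(\bH+\pi)}\psi^-,\qquad \psi^\pm=\tfrac12(\psi_0\pm e^{i\bH}\psi_1).
\end{equation}

\subsection{\textsf{Physical states and the continuum limit}}

To evaluate (\ref{GA}) we first show that $1/r$ is integrable. Write $z=z'+c_me^{iy_m}$ and shift $y_m$ by $\arg z'$. Then
\[
r\ge\max\big\{\,\big||z'|-c_m\big|,\;c_m|\sin y_m|\,\big\},
\qquad\text{so}\qquad
\int\frac{\dd y_m}{r}\le\text{const}\cdot\Big(1+\big|\log\big||z'|^2-c_m^2\big|\big|\Big).
\]
Because $m\ge3$, the trigonometric polynomial $|z'|^2-c_m^2$ is not constant. The logarithm of the modulus of a non-zero trigonometric polynomial is integrable on the torus \cite{Mahler}, and the claim follows.

At fixed $y$ with $r>0$ we have
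\[
\int_0^{2\pi}\frac{\dd\phi}{2\pi}\,\frac{2\varepsilon}{\varepsilon^2+r^2\sin^2(\phi-\bH)}=\frac{2}{\sqrt{\varepsilon^2+r^2}}\le\frac2r .
\]
As $\varepsilon\to0$ the integrand concentrates equally at $\phi=\bH$ and $\phi=\bH+\pi$. For every trigonometric polynomial $f$, dominated convergence therefore gives
\begin{equation}\label{normU}
\|\eta f\|^2=\int\frac{\dd y}{r}\Big(|f(\bH,y)|^2+|f(\bH+\pi,y)|^2\Big).
\end{equation}
The distribution $\eta f$ is the solution (\ref{gensol}) with $\psi^+=f(\bH,y)/r$ and $\psi^-=f(\bH+\pi,y)/r$. In terms of $\chi^\pm=r^{1/2}\psi^\pm$, its squared norm is $\|\chi^+\|^2+\|\chi^-\|^2$.

The right side of (\ref{normU}) is the squared $L^2$ norm for a finite measure on $\mathbb T^m$, and trigonometric polynomials are dense in that $L^2$ space. Hence $\Hp\cong\mathcal K\oplus\mathcal K$. The two components at time $t$ are the values at integer $t$ of the solutions of
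\begin{equation}\label{SchU}
i\partial_t\chi^+_t=\bH\chi^+_t,\qquad i\partial_t\chi^-_t=(\bH+\pi)\chi^-_t .
\end{equation}

For the continuum limit take a state in the $+$ sector supported in $|y_\mu|\le1/L$, with $L\ge1$. Its flux wave function varies on the scale of $L$ quanta. Put $y_1=0$ and
\[
u_\mu=\frac{c_\mu}{\sum_\nu c_\nu},\qquad \bH_0=-\sum_\mu u_\mu y_\mu,\qquad d_\mu=y_\mu+\bH_0 .
\]
Then $\sum u_\mu d_\mu=0$, $\sum u_\mu d_\mu^2\le L^{-2}$ and $|d_\mu|\le2/L$. The number $\sum u_\mu e^{id_\mu}$ has argument $\bH_0-\bH$. Its real part is at least $1/2$, and its imaginary part has modulus at most $\frac16\sum u_\mu|d_\mu|^3\le\frac13L^{-3}$. It follows that $|\bH-\bH_0|\le\frac23L^{-3}$, and so
\begin{equation}\label{error}
\big\|(e^{-it\bH}-e^{-it\bH_0})\chi\big\|\le\frac{2|t|}{3L^3}\,\|\chi\| .
\end{equation}
The bound is independent of the charges and of the valence. In the flux representation $\chi(p)=\int\dd y\,e^{-ip\cdot y}\chi(y)$, the limiting equation is
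\begin{equation}
\partial_t\chi+\sum_{\mu\ge2}u_\mu\frac{\partial\chi}{\partial p_\mu}=0 .
\end{equation}
It is the quantization of $\sum c_\mu\Phi_\mu=0$, which is linear in the curvature, as (\ref{classical}) is.

\subsection{\textsf{The time operator and relational observables}}

The operator (\ref{clockU}) is self-adjoint on the kinematical space and has spectrum $\mathbb Z$. Along the gauge flow,
\begin{equation}
e^{-isC}\,\hat t\,e^{isC}=\hat t+s\,r\cos(\phi-\bH).
\end{equation}
On the two sectors the clock thus runs at the constant non-zero rates $+r$ and $-r$. In particular $\hat t$ is not a Dirac observable. Its conjugate holonomy $e^{i\phi}$ is one, and it implements the time step.

The value of another flux at time $t$ is the self-adjoint operator $p_\mu(t)=e^{it\bH}p_\mu e^{-it\bH}$ on either sector. On smooth states supported away from $z=0$, we find from $-\partial_\mu\bH=\operatorname{Re}(c_\mu e^{iy_\mu}/z)$ that
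\begin{equation}
p_\mu(t)=p_\mu+t\,\frac{c_\mu\cos\Phi_\mu}{\sum_\nu c_\nu\cos\Phi_\nu}\bigg|_{C=0}.
\end{equation}
This is exactly the classical relational solution of the regularized constraint. We have proved the following.

\begin{theorem}\label{thm1}
In every block of the $U(1)^3$ model, the constraint (\ref{C}) is equivalent to the unitary evolution (\ref{step}) in the flux time (\ref{clockU}). Group averaging converges on all finite linear combinations of charge networks and gives $\Hp\cong\mathcal K\oplus\mathcal K$. Every physical state obeys (\ref{SchU}) with the time-independent Hamiltonian (\ref{Hdef}). The continuum limit holds with the error bound (\ref{error}).
\end{theorem}

\section{\textsf{Exact Schr\"odinger equation for the $SU(2)$ theory}}

For $SU(2)$ the operators $J_I\times J_J$ commute neither with each other nor with the volume, so the geometry of the vertex evolves. We treat the more general constraint
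\begin{equation}\label{CS}
C=V^{-1/2}KV^{-1/2}+R-\Lambda\rho .
\end{equation}
Here $R$ and $\rho$ are gauge-invariant Hermitian operators on $W$, independent of $b$, and $\rho>0$. The cases of interest are the following.
\begin{itemize}
\item For $\rho=V$, the parameter $\Lambda$ is a cosmological constant.
\item For $\rho=V^{-1}$, a constant is added to the quadratic flux operator $K$. This correction is of relative order $j^{-2}$ at large spins $j$, so the classical theory has no cosmological term.
\item The Lorentzian constraint is the Euclidean expression plus a multiple of the spatial scalar curvature. That term is quantized as a function of the fluxes at $v$ in \cite[Eq.~(IV.13)]{ALM}. Ordered symmetrically between two factors $V^{-1/2}$, it is an admissible $R$.
\end{itemize}

\subsection{\textsf{A gauge-invariant flux clock}}

A single flux component is no longer gauge invariant. We obtain a reference direction from 't Hooft's Abelian projection \cite{tH}. Assume that $v$ lies on a cycle of $\gamma$, and reroute the cycle through the spokes at every vertex it visits. Its holonomy $h_{\rm ref}$, based at $v_n$, depends only on the first factor in (\ref{factor}). The axis $\xi=\bF(h_{\rm ref})/|\bF(h_{\rm ref})|$ is defined almost everywhere and commutes with all the Hamiltonian constraints.

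Consider the flow
\begin{equation}\label{flow}
b_{IJ}\longmapsto e^{i\phi\,\xi\cdot\sigma}\,b_{IJ}\qquad(I<J<n).
\end{equation}
It is $2\pi$-periodic, preserves the Haar measure and commutes with gauge transformations. Its generator
\begin{equation}\label{clockS}
\hat t=2\,\xi\cdot\sum_{I<J<n}P_{IJ}
\end{equation}
is therefore self-adjoint and gauge invariant, with integer spectrum. Here $P_{IJ}$ is the suitably oriented flux through the clock arc $a_{IJ}$, transported to $v_n$ along the spoke. The clock at $v$ commutes with the clocks and constraints at the other vertices.

The holonomy component conjugate to $\hat t$ is the phase of
\begin{equation}
\zeta=\tfrac12\operatorname{tr}\big[(1+\xi\cdot\sigma)\,b_{12}\big],
\end{equation}
since (\ref{flow}) multiplies $\zeta$ by $e^{i\phi}$. We treat $\xi$ as a fixed parameter from now on. Off the null set $\{\zeta=0\}$ we have $X\cong S^1\times Y$, with $\phi=\arg\zeta$ and $Y=\{\zeta>0\}$. The Haar measure becomes $\frac{\dd\phi}{2\pi}\dd\nu(y)$, and $\hat t=-i\partial_\phi$. The states at a fixed time form the space $\mathcal K=L^2(Y,\nu;W)$.

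Since $K$ is linear in the entries of $b$,
\begin{equation}
C(\phi,y)=\mathsf A(y)e^{i\phi}+\mathsf B+\mathsf A(y)^\dagger e^{-i\phi},\qquad \mathsf B=R-\Lambda\rho,
\end{equation}
for some matrix $\mathsf A(y)$. The constraint is thus a difference equation with time-independent coefficients,
\begin{equation}\label{rec}
\mathsf A\psi_{t-1}+\mathsf B\psi_t+\mathsf A^\dagger\psi_{t+1}=0 .
\end{equation}

We must exclude sectors in which the clock stands still. Write $C(b)=\rho^{1/2}(D(b)-\Lambda)\rho^{1/2}$, where $D$ does not depend on $\Lambda$. The ordered eigenvalues $\lambda_1\le\dots\le\lambda_d$ of $D$ are Lipschitz semialgebraic functions on $X$, which is a product of 3-spheres. Let $X^\circ$ be the set where the number of distinct eigenvalues is maximal. Its complement is a proper algebraic subset, and it has finitely many components. On each component the multiplicities are constant and the eigenvalues and eigenprojections are analytic. We use standard facts on semialgebraic sets from \cite{BCR}.

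\begin{lemma}
If an eigenvalue $\lambda=\lambda_k$ satisfies $\partial_\phi\lambda\equiv0$ on a component of $X^\circ$, then it is constant on that component.
\end{lemma}

\begin{proof}
Write $\alpha=(I,J)$ and $b_\alpha=x^0_\alpha+i\,x_\alpha\cdot\sigma$, so that $x_\alpha=\bF(b_\alpha)$ and $(x_\alpha^0)^2=1-|x_\alpha|^2$. Then
\[
D=D_0+\sum_\alpha x_\alpha\cdot O_\alpha
\]
with constant Hermitian matrices $D_0$ and $O^i_\alpha$. This formula defines a Hermitian matrix for \emph{all} real $x_\alpha$. We work on a small open set where all $x_\alpha^0$ and $x_\alpha$ are non-zero, with the $x_\alpha$ as coordinates.

The flow (\ref{flow}) gives $\partial_\phi x_\alpha=x^0_\alpha\xi-\xi\times x_\alpha$. By gauge invariance, $\lambda$ is unchanged by a common rotation of the $x_\alpha$. Hence
\[
\partial_\phi\lambda=\xi\cdot\omega,\qquad \omega=\sum_\alpha x^0_\alpha\nabla_\alpha\lambda .
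\]
Under such rotations $\omega$ transforms as a vector. Applying all small rotations to the identity $\xi\cdot\omega=0$ shows that $\omega=0$.

Fix a point and an index $\beta$, and replace $x_\beta$ by $\tau x_\beta$. By Rellich's theorem \cite[Ch.~II, \S6]{Kato}, a Hermitian matrix depending analytically on $\tau\in\mathbb R$ has an orthonormal eigenbasis that is analytic on all of $\mathbb R$. Let $e(\tau)$ be a member of this basis that belongs to $\lambda$ near $\tau=1$. The real vectors $o_\alpha(\tau)=\ip{e(\tau)}{O_\alpha e(\tau)}$ are analytic on $\mathbb R$, and they equal $\nabla_\alpha\lambda$ near $\tau=1$. There $\omega=0$ implies
\[
\Big|\sum_{\alpha\ne\beta}x^0_\alpha\,o_\alpha(\tau)\Big|^2=\big(1-\tau^2|x_\beta|^2\big)\,|o_\beta(\tau)|^2 .
\]
Both sides are analytic, so this holds for every real $\tau$. For large $\tau$ the first factor on the right is negative, which forces $o_\beta(\tau)=0$. By analyticity $o_\beta(1)=0$. All gradients of $\lambda$ thus vanish on an open set, and $\lambda$ is constant on the component.
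\end{proof}

\subsection{\textsf{Physical states}}

Let $\Delta\subset X$ be the union of $X\setminus X^\circ$, the set $\{\zeta=0\}$, and the zeros of each $\partial_\phi\lambda_k$ in those components of $X^\circ$ where $\lambda_k$ is not constant. This set is closed and semialgebraic. By the Lemma, $\dim\Delta<\dim X$. We call $\Lambda$ \emph{exceptional} if, for some $k$,
\begin{enumerate}
\item[(a)] $\Lambda$ is a Clarke critical value of $\lambda_k$, meaning that the generalized gradient of $\lambda_k$ contains $0$ at a point where $\lambda_k=\Lambda$; or
\item[(b)] the set $\Delta\cap\{\lambda_k=\Lambda\}$ has dimension $\dim X-1$.
\end{enumerate}
A locally Lipschitz semialgebraic function on Euclidean space has finitely many Clarke critical values \cite{BDLS}. We apply this in stereographic charts. Also, a semialgebraic function on $\Delta$ has finitely many level sets of dimension $\dim X-1$. The exceptional set is therefore finite. By rotational covariance it does not depend on $\xi$. We assume from now on that $\Lambda$ is not exceptional.

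Put $\mathcal Z=\{b:\det C(b)=0\}$ and $\mathcal S=\mathcal Z\cap\Delta$. By (b), $\mathcal S$ is a compact set of codimension at least two. By (a), an eigenvalue that equals $\Lambda$ somewhere is not locally constant there. Hence $\mathcal Z\setminus\mathcal S$ is an analytic hypersurface, given locally by $\lambda=\Lambda$ with $\partial_\phi\lambda\ne0$.

Each circle $S^1\times\{y\}$ meets this hypersurface in finitely many points $\phi_a(y)\in(-\pi,\pi]$, because these are isolated zeros of the trigonometric polynomial $\det C(\cdot,y)$. Let $\Pi_a$ be the orthogonal projection onto $N_a=\ker C(\phi_a,y)$. Since $\rho^{1/2}N_a$ is the eigenspace of $D$ for $\lambda$, first-order perturbation theory gives
\begin{equation}\label{Gamma}
\Gamma_a:=\Pi_a\,(\partial_\phi C)\,\Pi_a=(\partial_\phi\lambda)\,\Pi_a\rho\,\Pi_a .
\end{equation}
As $\partial_\phi C=i[\hat t,C]$, this is the rate of the clock on $N_a$. It is either positive definite or negative definite.

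We claim that for all continuous $f,g:X\to W$ the limit (\ref{GA}) exists and equals
\begin{equation}\label{GAS}
\ip{\eta f}{\eta g}=\int_Y\dd\nu\sum_a\big\langle\Pi_af(\phi_a,y),\,|\Gamma_a|^{-1}\Pi_ag(\phi_a,y)\big\rangle .
\end{equation}
We use a partition of unity and consider three regions.

\emph{Away from $\mathcal Z$}, the matrix $2\varepsilon(\varepsilon^2+C^2)^{-1}$ is $O(\varepsilon)$ on compact sets.

\emph{Near a point of $\mathcal Z\setminus\mathcal S$}, let $\Pi(\phi,y)$ be the analytic spectral projection of $C$ for the eigenvalues near zero. The complementary part contributes $O(\varepsilon)$. The matrix $\Pi C$ vanishes at $\phi=\phi_a(y)$, so $\Pi C=(\phi-\phi_a)\Gamma$ with $\Gamma$ analytic and equal to $\Gamma_a$ on the hypersurface. Nearby, $\Gamma$ has a bounded inverse on the range of $\Pi$. We substitute $\phi-\phi_a=\varepsilon s$ and use dominated convergence together with
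\[
\int_{\mathbb R}\frac{\dd s}{2\pi}\,\frac{2}{1+s^2\Gamma_a^2}=|\Gamma_a|^{-1}.
\]
This gives the integrand of (\ref{GAS}).

\emph{Near $\mathcal S$} we need a bound that is uniform in $\varepsilon\le1$. Let $\rho_0$ be the least eigenvalue of $\rho$. The least singular value of $C$ is at least $\rho_0\min_k|\lambda_k-\Lambda|$, so
\begin{equation}\label{bound}
\Big\|\frac{2\varepsilon}{\varepsilon^2+C^2}\Big\|\le\sum_k\frac{2\varepsilon}{\varepsilon^2+\rho_0^2(\lambda_k-\Lambda)^2}.
\end{equation}
Fix $k$. At a point with $\lambda_k=\Lambda$, the generalized gradient is a compact convex set not containing $0$. Hence $\lambda_k$ increases along some fixed direction, with slope at least $c>0$, throughout a neighbourhood. We can therefore cover $\mathcal S$ by the interiors of finitely many closed coordinate boxes of two kinds. In the first kind $|\lambda_k-\Lambda|$ is bounded below, and the $k$th term of (\ref{bound}) is bounded. In the second kind $\lambda_k$ increases along the first coordinate with slope at least $c$. The integral of the $k$th term along each such coordinate line is then at most $2\pi/(c\rho_0)$.

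Since $\mathcal S$ is compact and has codimension at least two, the transverse measure of the lines that meet its $\delta$-neighbourhood in a box tends to zero with $\delta$. The contribution of this neighbourhood to (\ref{GA}) thus tends to zero with $\delta$, uniformly in $\varepsilon$. Letting first $\varepsilon$ and then $\delta$ tend to zero proves that the integral (\ref{GAS}) is finite and equals the limit.

By (\ref{GAS}), the distribution $\Psi=\eta f$ has time components and norm
\begin{equation}\label{modes}
\psi_t(y)=\sum_ae^{-it\phi_a(y)}w_a(y),\qquad
\|\Psi\|^2=\int_Y\dd\nu\sum_a\ip{w_a}{|\Gamma_a|w_a},
\end{equation}
where $w_a=|\Gamma_a|^{-1}\Pi_af(\phi_a,y)\in N_a$. Each term solves (\ref{rec}). The spin networks span the polynomial functions on $X$, which are dense in the $L^2$ space of the finite matrix-valued measure in (\ref{GAS}). So $\Hp$ consists of all measurable families $w_a(y)\in N_a$ of finite norm. Sorting the modes by the sign of $\Gamma_a$ gives
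\begin{equation}\label{split}
\Hp=\mathcal H_+\oplus\mathcal H_- .
\end{equation}

\subsection{\textsf{Unitary evolution}}\label{sec:unitary}

Equation (\ref{rec}) is of second order, and $\mathsf A$ need not be invertible. To reduce it to first order we use a conserved current. This is the flux argument known from periodic waveguides \cite{HS,KS}. For Klein--Gordon constraints, the corresponding relation between the current and group averaging is well known \cite{HM,HSL}.

At fixed $y$ define
\begin{equation}
j_t=i\big(\ip{\psi_{t+1}}{\mathsf A\psi_t}-\ip{\psi_t}{\mathsf A^\dagger\psi_{t+1}}\big).
\end{equation}
For a solution of (\ref{rec}),
\[
j_t-j_{t-1}=i\ip{\mathsf A^\dagger\psi_{t+1}+\mathsf A\psi_{t-1}}{\psi_t}-i\ip{\psi_t}{\mathsf A^\dagger\psi_{t+1}+\mathsf A\psi_{t-1}}=0,
\]
because $\mathsf B$ is Hermitian. Now insert (\ref{modes}). The terms with $a\ne a'$ oscillate as $e^{it(\phi_a-\phi_{a'})}$, and they drop out when the constant $j_t$ is averaged over $t$. The diagonal terms give
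\begin{equation}\label{current}
j_t=\sum_a\big\langle w_a,(i\mathsf Ae^{i\phi_a}-i\mathsf A^\dagger e^{-i\phi_a})w_a\big\rangle=\sum_a\ip{w_a}{\Gamma_aw_a}.
\end{equation}
On $\mathcal H_\pm$ we thus have $\|\Psi\|^2=\pm\int_Yj_t\,\dd\nu$ at every time.

Let $\mathcal N_\pm(y)$ be the direct sum of the $N_a$ with $\pm\Gamma_a>0$, with squared norm $\sum_a\ip{w_a}{|\Gamma_a|w_a}$. Consider evaluation at time zero,
\[
\mathsf E_\pm:\mathcal N_\pm(y)\to W,\qquad (w_a)\mapsto\sum_aw_a=\psi_0 .
\]
If $\psi_0=0$, then $j_0=0$. All terms in (\ref{current}) have the same sign, so all $w_a$ vanish. Hence $\mathsf E_\pm$ is injective. Let $W_\pm(y)$ be its range. Its polar decomposition is
\begin{equation}
\mathsf E_\pm=\mathsf G_\pm^{1/2}\,\mathsf U_\pm,\qquad
\mathsf G_\pm=\mathsf E_\pm\mathsf E_\pm^\dagger=\sum_{\pm\Gamma_a>0}\Pi_a|\Gamma_a|^{-1}\Pi_a ,
\end{equation}
where $\mathsf U_\pm:\mathcal N_\pm(y)\to W_\pm(y)$ is unitary and $\mathsf G_\pm$ is positive definite on $W_\pm(y)$.

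Let $\Omega$ multiply $N_a$ by $\phi_a$, and define
\begin{equation}\label{HS}
\chi_t=\mathsf G_\pm^{-1/2}\psi_t=\mathsf U_\pm e^{-it\Omega}w,\qquad \bH_\pm=\mathsf U_\pm\Omega\,\mathsf U_\pm^\dagger .
\end{equation}
These objects are measurable in $y$, since the $e^{i\phi_a}$, $\Pi_a$ and $\Gamma_a$ are semialgebraic. Let $\mathcal K_\pm\subset\mathcal K$ be the closed subspace of functions with values in $W_\pm(y)$. For each $t$, the map $\Psi\mapsto\chi_t$ is unitary from $\mathcal H_\pm$ onto $\mathcal K_\pm$, which carries the \emph{kinematical} inner product. The operator $\bH_\pm$ is self-adjoint on $\mathcal K_\pm$ with norm at most $\pi$, and
\begin{equation}\label{SchS}
\chi_{t+1}=e^{-i\bH_\pm}\chi_t,\qquad
e^{-it\bH_\pm}=\mathsf G_\pm^{-1/2}\Big(\sum_{\pm\Gamma_a>0}e^{-it\phi_a}\,\Pi_a|\Gamma_a|^{-1}\Pi_a\Big)\mathsf G_\pm^{-1/2}.
\end{equation}
The propagator has the form given by Lin \cite{Lin}. The properties of the reference frame that are assumed there have here been derived for each sector.

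\subsection{\textsf{Existence of solutions and many-fingered time}}\label{sec:assemble}

If $\mathcal Z$ is empty, then $\Hp=0$. Suppose instead that $\lambda_k=\Lambda$ at some point. By (a), the level set is locally a Lipschitz graph of codimension one, so it is not contained in $\mathcal S$. Hence $\Hp\ne0$. Moreover, almost every circle $S^1\times\{y\}$ misses $\mathcal S$. On such a circle each $\lambda_k$ crosses $\Lambda$ upwards as often as downwards. So $\dim W_+(y)=\dim W_-(y)$ almost everywhere, and both sectors are non-zero. We have proved our main result.

\begin{theorem}\label{thm2}
Let $G=SU(2)$, with the constraint (\ref{CS}) and the clock (\ref{clockS}). In each block the following holds for all but finitely many $\Lambda$.
\begin{enumerate}
\item[(i)] Group averaging converges on all finite linear combinations of spin networks and is given by (\ref{GAS}).
\item[(ii)] The whole physical Hilbert space splits as in (\ref{split}), with the clock running forward on $\mathcal H_+$ and backward on $\mathcal H_-$.
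\item[(iii)] A state in $\mathcal H_\pm$ is determined by its value at any one time. Under the unitary map (\ref{HS}) it obeys the exact Schr\"odinger evolution (\ref{SchS}), with a time-independent self-adjoint Hamiltonian.
\item[(iv)] Both sectors are non-zero if and only if $\Lambda$ is an eigenvalue of $D(b)$ for some $b$.
\end{enumerate}
There are countably many blocks, so these statements hold in all blocks at once for $\Lambda$ outside a countable set.
\end{theorem}

We can verify the condition in (iv) for four-valent vertices. Put $J=J_1+J_2+J_3$. The commutation relations give
\[
(J_1\times J_2)\cdot J=-iJ_1\cdot J_2+iJ_1\cdot J_2+\mathcal Q=\mathcal Q .
\]
Any non-zero $W$ contains a unit eigenvector of $\mathcal Q$ with non-zero eigenvalue and with $J^2=j(j+1)$, $J^3=j$. The last identity forces $j>0$. By the Wigner--Eckart projection theorem, the expectation value of $(J_1\times J_2)^3$ in this vector is $\mathcal Q/(j+1)$.

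Take $R=0$ and $\rho=V$, so that $D=V^{-1}KV^{-1}$. Set $x_{12}=(0,0,s)$ with $|s|\le1$, and set the other $x_\alpha$ to zero. The expectation value of $D$ is then $s\operatorname{sgn}(\mathcal Q)/[\kappa_v(j+1)]$, and $D=0$ at $s=0$. By continuity of the extreme eigenvalues, physical states exist for every non-exceptional $\Lambda$ with
\begin{equation}
|\Lambda|\le\frac1{\kappa_v(j+1)} .
\end{equation}
For $\rho=V^{-1}$ the same argument gives the range $|\Lambda|\le|\mathcal Q|/(j+1)$. For general $R$ and $\rho$, the function $\operatorname{tr}D^2$ is quadratic in $s$ with positive leading coefficient. Some eigenvalue is therefore non-constant, and each four-valent block has solutions for all non-exceptional $\Lambda$ in some interval.

Finally we return to the whole graph. Group averaging factorizes over the vertices in (\ref{factor}) and commutes with the remaining compact gauge group. The physical space is therefore the invariant part of $L^2(G^{E(\gamma)})\otimes\bigotimes_v\mathcal H_{{\rm phys},v}$, summed over the blocks. This part is non-zero whenever the factors are. Indeed, the centre of $SU(2)$ acts trivially on $\mathcal H_{{\rm phys},v}$, and $SO(3)$ acts freely off the set where all $x_\alpha$ are parallel. That set has codimension at least four, so non-zero invariant measurable sections over $\mathcal Z$ exist.

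All our constructions are covariant under joint rotations of $b$ and $\xi$, so they restrict to the invariant part. For fixed middle holonomies, the Hamiltonians $\bH_v$ of different vertices act on different tensor factors. For each choice of signs we thus obtain the many-fingered evolution
\begin{equation}
\chi_{(t_v)}=\exp\Big(-i\sum_vt_v\bH_v\Big)\chi_0,\qquad t_v\in\mathbb Z ,
\end{equation}
which does not depend on the order in which the clocks are advanced. The same formula holds in the $U(1)^3$ model.

\section{\textsf{Summary and discussion}}

The flux through the arcs attached by the Hamiltonian constraint can serve as an exact quantum time. The key step is to regroup the loops with the Gauss law, which turns the constraint into a finite matrix function of the arc holonomies in each block. In the $U(1)^3$ model this replaces the approximate equation of \cite{BM} by the exact equation (\ref{SchU}). The factor $1/|t|$, the square root and the spectral restriction all disappear, and the continuum limit is controlled by (\ref{error}). For $SU(2)$, Theorem~\ref{thm2} answers the question raised in \cite{BM} affirmatively for this regularization.

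The results have three limits. First, they concern the operators (\ref{C}) and (\ref{CS}). The symmetrized form of (\ref{sum}), with a cutoff on the labels of the $g_I$, also gives a recurrence of the type (\ref{rec}), and the argument of Section~\ref{sec:unitary} applies to its modes of definite clock rate. We have not shown that those modes are complete, nor have we removed that cutoff. Second, $\Lambda=0$ may be exceptional for $SU(2)$. Gravity without a cosmological term is then covered only with the small constant of the case $\rho=V^{-1}$. Third, as in \cite{BM}, the arcs are fixed and the constraints at different vertices commute. We make no claim about the off-shell constraint algebra or about propagation between vertices. Whether an exact flux time exists for constraints that couple neighbouring vertices remains open.

\begin{thebibliography}{99}\small
\bibitem{QSD} T. Thiemann, Quantum spin dynamics (QSD), Class. Quantum Grav. 15 (1998) 839.
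\bibitem{BK} J. D. Brown and K. V. Kucha\v{r}, Dust as a standard of space and time in canonical quantum gravity, Phys. Rev. D 51 (1995) 5600.
\bibitem{DGKL} M. Domaga{\l}a, K. Giesel, W. Kami\'nski and J. Lewandowski, Gravity quantized: loop quantum gravity with a scalar field, Phys. Rev. D 82 (2010) 104038.
\bibitem{HP} V. Husain and T. Paw{\l}owski, Time and a physical Hamiltonian for quantum gravity, arXiv:1108.1145.
\bibitem{Smolin} L. Smolin, The $G_{\rm Newton}\to0$ limit of Euclidean quantum gravity, Class. Quantum Grav. 9 (1992) 883.
\bibitem{TV} C. Tomlin and M. Varadarajan, Towards an anomaly-free quantum dynamics for a weak coupling limit of Euclidean gravity, Phys. Rev. D 87 (2013) 044039.
\bibitem{LL} J. Lewandowski and C.-Y. Lin, Exploring the Tomlin--Varadarajan quantum constraints in $U(1)^3$ loop quantum gravity: solutions and the Minkowski theorem, arXiv:1606.01830.
\bibitem{BT} S. Bakhoda and T. Thiemann, Reduced phase space approach to the $U(1)^3$ model for Euclidean quantum gravity, arXiv:2010.16351.
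\bibitem{Exact} T. Thiemann, Exact quantisation of $U(1)^3$ quantum gravity via exponentiation of the hypersurface deformation algebroid, arXiv:2207.08302.
\bibitem{SS} H. Sahlmann and W. Sherif, Finding and characterising physical states of Euclidean Abelianized loop quantum gravity using neural quantum states, arXiv:2604.14067.
\bibitem{BM} S. Bakhoda and Y. Ma, Geometrical quantum time in the $U(1)^3$ model of Euclidean quantum gravity, arXiv:2411.19435.
\bibitem{Lin} C.-Y. Lin, First-principle evolution Hamiltonian operator: derivation from ADM quantum constraints and quantum reference-frame conditions, arXiv:2603.20747.
\bibitem{QSD2} T. Thiemann, Quantum spin dynamics (QSD) II, arXiv:gr-qc/9606090.
\bibitem{AL} A. Ashtekar and J. Lewandowski, Quantum theory of geometry II: volume operators, Adv. Theor. Math. Phys. 1 (1998) 388.
\bibitem{Marolf} D. Marolf, Refined algebraic quantization: systems with a single constraint, arXiv:gr-qc/9508015.
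\bibitem{YM} J. Yang and Y. Ma, New Hamiltonian constraint operator for loop quantum gravity, arXiv:1507.00986.
\bibitem{AALM} E. Alesci, M. Assanioussi, J. Lewandowski and I. M\"akinen, Hamiltonian operator for loop quantum gravity coupled to a scalar field, arXiv:1504.02068.
\bibitem{LV} A. Laddha and M. Varadarajan, The diffeomorphism constraint operator in loop quantum gravity, Class. Quantum Grav. 28 (2011) 195010.
\bibitem{Mahler} K. Mahler, On some inequalities for polynomials in several variables, J. London Math. Soc. 37 (1962) 341.
\bibitem{ALM} M. Assanioussi, J. Lewandowski and I. M\"akinen, New scalar constraint operator for loop quantum gravity, arXiv:1506.00299.
\bibitem{tH} G. 't Hooft, Topology of the gauge condition and new confinement phases in non-Abelian gauge theories, Nucl. Phys. B 190 (1981) 455.
\bibitem{BCR} J. Bochnak, M. Coste and M.-F. Roy, \emph{Real Algebraic Geometry}, Springer, 1998.
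\bibitem{Kato} T. Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed., Springer, 1976.
\bibitem{BDLS} J. Bolte, A. Daniilidis, A. Lewis and M. Shiota, Clarke subgradients of stratifiable functions, SIAM J. Optim. 18 (2007) 556.
\bibitem{HS} T. Hohage and S. Soussi, Riesz bases and Jordan form of the translation operator in semi-infinite periodic waveguides, arXiv:1010.1738.
\bibitem{KS} A. Kirsch and B. Schweizer, Periodic waveguides revisited: radiation conditions, limiting absorption principles, and the space of bounded solutions, Math. Methods Appl. Sci., doi:10.1002/mma.10435.
\bibitem{HM} J. B. Hartle and D. Marolf, Comparing formulations of generalized quantum mechanics for reparametrization-invariant systems, Phys. Rev. D 56 (1997) 6247.
\bibitem{HSL} P. A. H\"ohn, A. R. H. Smith and M. P. E. Lock, Equivalence of approaches to relational quantum dynamics in relativistic settings, arXiv:2007.00580.
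\end{thebibliography}

\end{document}
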